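\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cc}{{\rm c}}
\newcommand{\T}{^{\sf T}}
\DeclareMathOperator{\colsp}{colsp}
\newcommand{\subspace}[1]{\langle{#1}\rangle}
\newcommand{\inner}[2]{\langle{#1}\mid{#2}\rangle}
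\newcommand{\qPM}{$q$-PM}

\begin{document}

\title{The Largest Excluded Minors for Representability\\ by Rank-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every linear code of matrices with $m$ columns over $\F_q$ induces a $q$-polymatroid, and the class of $q$-polymatroids obtained in this way is closed under minors.
We prove that its largest excluded minor has dimension of order exactly~$m^3$, uniformly in~$q$.
A $q$-polymatroid of any dimension belongs to the class as soon as its minors of dimension at most $25m^3$ do, and for $m\geq63$ the minors of dimension less than $m^3/60$ do not suffice.
For $\F_{q^m}$-linear codes the upper bound improves to $25m^2$.
We then study how much of a code is retained by its $q$-polymatroid.
The maximum number of codes with a given $q$-polymatroid is $q^{\Theta(m^4)}$, regardless of the number~$n$ of rows, and for $n\geq5m$ almost all codes are determined by their $q$-polymatroid up to equivalence.
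\end{abstract}

\textbf{Keywords:} Rank-metric codes, $q$-polymatroids, excluded minors, Rota's conjecture.

\section{Introduction}\label{S-Intro}

Jurrius/Pellikaan~\cite{JuPe18} attached a $q$-matroid to every $\F_{q^m}$-linear rank-metric code.
Gorla and co-authors~\cite{GJLR19} and Shiromoto~\cite{Shi19} extended this to arbitrary subspaces of $\F_q^{n\times m}$, which lead to $q$-polymatroids.
Two questions are basic to this correspondence.
Which $q$-polymatroids come from codes, and how much of a code can be recovered from its $q$-polymatroid?

The first question was taken up by Gluesing-Luerssen/Jany~\cite{GLJ22}.
They constructed $q$-matroids that are not representable by $\F_{q^m}$-linear codes, and showed that an example of Ceria/Jurrius~\cite{CeJu21} is not representable by any matrix code.
They also proved that deletion and contraction correspond to puncturing and shortening, so that representability passes to minors.
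Since then, Degen/K\"uhne~\cite{DeKu24} have shown that most $q$-matroids are not representable by $\F_{q^m}$-linear codes.
Alfarano/Degen~\cite{AlDe26} studied representability by matrix codes for several families and in small dimension, and Dinesen~\cite{Din26} derived obstructions from information inequalities and linear rank inequalities.

For classical matroids, the standard form of an answer is a description by excluded minors.
Rota's conjecture, a proof of which was announced by Geelen/Gerards/Whittle~\cite{GGW14}, says that there are only finitely many of them for each finite field.
The corresponding statement for polymatroids is false: already for $2$-polymatroids there are infinitely many excluded minors over every field~\cite{OSW16}.
Matrix codes lead to $q$-polymatroids rather than $q$-matroids, so one might expect the same failure for them.

We show that there is no such failure, and we determine the size of the largest excluded minor up to an absolute constant.
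Let $D(q,m)$ be the supremum of the dimensions of the excluded minors for representability by $\F_q$-linear codes with~$m$ columns.
Our main result is that
\begin{equation}\label{e-Main}
    \frac{m^3}{60}\ \leq\ D(q,m)\ \leq\ 25\,m^3\qquad\text{for all $q$ and all $m\geq63$}.
\end{equation}
The upper bound holds for all~$m$.
It becomes $25m^3/e$ for $\F_{q^e}$-linear codes, and thus $25m^2$ for $\F_{q^m}$-linear codes.
We deduce it from a lifting theorem, which does more than decide representability: above this dimension there is a $1$-space whose contraction leaves the \emph{set of representations} unchanged.
The lifting theorem is proved in Section~\ref{S-Lift} and the lower bound in Section~\ref{S-Lower}.

As for the second question, it is known from~\cite{GJLR19} that inequivalent codes can have the same $q$-polymatroid.
For matroids, Kahn conjectured that the number of inequivalent representations over a finite field is bounded under the assumption of $3$-connectivity, and this fails for fields with more than five elements~\cite{OVW96}.
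In Section~\ref{S-Same} we see that the rank-metric analogue holds without any connectivity assumption.
Two codes with the same $q$-polymatroid agree, up to equivalence, on a subcode of codimension less than~$m^2$, and there are at most $q^{4m^4}$ such codes.
Both the codimension and the exponent have the optimal order.
We also give a criterion for unique representability.
It shows that the $q$-polymatroid is a complete invariant for almost all codes with at least $5m$ rows, and it is needed for the lower bound in~\eqref{e-Main}.

Three of our ideas have classical models.
The lifting theorem plays the role of Whittle's stabilizers~\cite{Whi99}.
Its proof uses the fact that a set which is almost closed under differences is close to a subgroup, which goes back to Fournier~\cite{Fou77} and is familiar from linearity testing~\cite{BLR93}.
The lower bound alters one of many similar local dependencies, in the spirit of Seymour's construction in~\cite{Sey81}.

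\medskip
\textbf{Notation:}
We fix $\F=\F_q$ and an integer $m\geq1$.
The letter $E$ stands for an $\F$-vector space of finite dimension~$n$, with dual space~$E^*$ and subspace lattice~$\cV(E)$.
Dimensions are taken over~$\F$ unless stated otherwise, and $[t]=\{1,\ldots,t\}$.
An element $A=(a_1,\ldots,a_m)\in E^m$ is regarded as a matrix with columns~$a_i$.
Thus $\colsp(A)=\subspace{a_1,\ldots,a_m}$, and $\F^{m\times m}$ acts on~$E^m$ from the right.
For $x\in E$ and $y\in\F^m$ we put $xy=(y_1x,\ldots,y_mx)$.
The spaces $(E^*)^m$ and $E^m$ are paired by $\inner{b}{A}=\sum_ib_i(a_i)$, and~$\perp$ denotes annihilators.

\section{Preliminaries on $q$-Polymatroids and Their Realizations}\label{S-Prelims}

We use the terminology of \cite[Sec.~2 and~5]{GLJ22}.

\begin{defi}\label{D-qPM}
A \emph{$q$-polymatroid} (\qPM) is a pair $\cM=(E,\rho)$, where $\rho:\cV(E)\to\Q$ is monotone and submodular and $0\leq\rho(V)\leq\dim V$ for all~$V$.
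It is a \emph{$q$-matroid} if~$\rho$ is integer-valued.
The \emph{dimension} of~$\cM$ is $\dim E$.
For $X\leq Z\leq E$, the \emph{minor} $(\cM|_Z)/X$ is the \qPM{} on $Z/X$ with rank function $V/X\mapsto\rho(V)-\rho(X)$.
It is \emph{proper} if $\dim Z/X<\dim E$.
\end{defi}

It is convenient to replace~$\rho$ by the \emph{nullity function} $\nu(V)=m(\dim V-\rho(V))$.
The axioms then say that $\nu(0)=0$ and
\begin{align}
   0\leq\nu(W)-\nu(V)&\leq m\,(\dim W-\dim V)&&\text{for } V\leq W,\label{e-N1}\\
   \nu(V)+\nu(W)&\leq\nu(V+W)+\nu(V\cap W)&&\text{for all } V,W.\label{e-N2}
\end{align}

For a subspace $N\leq E^m$ and $V\leq E$ we write $N(V)=N\cap V^m$.
Since $N^\perp(V^\perp)=(N+V^m)^\perp$, we have
\begin{equation}\label{e-Dual}
   \dim N^\perp(V^\perp)=m\,(n-\dim V)-\dim N+\dim N(V).
\end{equation}
Throughout, $e$ is a divisor of~$m$, and $K\subseteq\F^{m\times m}$ is a fixed subfield of order~$q^e$ containing the scalar matrices.

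\begin{defi}\label{D-Real}
A subspace $N\leq E^m$ is a \emph{realization} of~$\cM$ if $\dim N(V)=\nu(V)$ for all $V\leq E$.
It is a \emph{$K$-realization} if in addition $NK=N$.
We call~$\cM$ \emph{$(m,e)$-representable} if it has a $K$-realization.
An \emph{excluded minor} for $(m,e)$-representability is a \qPM{} that is not $(m,e)$-representable, while all of its proper minors are.
\end{defi}

\begin{rem}\label{R-Codes}
The column \qPM{} $\cM_\cc(\cC)$ of a code $\cC\leq\F^{n\times m}$ has rank function $\dim V-\frac1m\dim\cC^\perp(V)$; see \cite[Prop.~3.2]{GLJ22}.
So the realizations of a \qPM{} on~$\F^n$ are the duals of the codes that represent it, and every subspace of~$E^m$ realizes some \qPM.
Moreover, $\cC$ is $K$-invariant if and only if $\cC^\perp$ is $K\T$-invariant, and all choices of~$K$ are conjugate in $\F^{m\times m}$.
Hence $(m,e)$-representability means representability by a right $\F_{q^e}$-linear code in $\F^{n\times m}$.
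The cases $e=1$ and $e=m$ are $\F^{n\times m}$-representability and $\F_{q^m}$-representability in the sense of \cite[Def.~4.1]{GLJ22}.
\end{rem}

Let $N$ be a $K$-realization of~$\cM$.
Then $NY$ is a realization for every $Y\in\GL_m(\F)$, the space $N(Z)$ is a $K$-realization of $\cM|_Z$, and the image $N/X$ of~$N$ in $(E/X)^m$ is a $K$-realization of $\cM/X$.
In particular, $(m,e)$-representability is inherited by minors.

\section{Support Distributions}\label{S-Support}

A \qPM{} knows how many codewords a realization must have with each given column space.
These numbers are defined even if no realization exists.

\begin{defi}\label{D-Support}
The \emph{support distribution} of~$\cM$ is the function~$w$ on $\cV(E)$ determined by
\[
    q^{\nu(V)}=\sum_{U\leq V}w(U)\qquad\text{for all }V\leq E.
\]
\end{defi}

The value $w(U)$ depends only on $\cM|_U$.
If $N$ realizes~$\cM$, then
\begin{equation}\label{e-Count}
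   w(U)=|\{A\in N\mid\colsp(A)=U\}|.
\end{equation}
We will often use that two matrices in~$E^m$ have the same column space if and only if they lie in the same $\GL_m(\F)$-orbit.

\begin{lemma}\label{L-Positive}
Suppose that $n\geq m+2$ and that all proper minors of~$\cM$ have realizations.
Then $\nu$ is integer-valued, $w\geq0$, and $w(U)=0$ whenever $\dim U>m$.
\end{lemma}

\begin{proof}
The increments of~$\nu$ along a complete flag are nullities of $1$-dimensional minors, so they are integers.
For $U\neq E$ the claims about $w(U)$ follow from~\eqref{e-Count}, applied to $\cM|_U$.
It remains to show that $w(E)=0$.
Let $X$ be a $1$-space and $\bar w$ the support distribution of $\cM/X$.
For $V\geq X$ we have
\[
   q^{\nu(X)}\sum_{X\leq W\leq V}\bar w(W/X)=q^{\nu(V)}=\sum_{X\leq W\leq V}\ \sum_{U+X=W}w(U).
\]
M\"obius inversion gives $q^{\nu(X)}\bar w(E/X)=\sum_{U+X=E}w(U)$.
The left hand side is zero because $\dim E/X>m$.
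On the right hand side, every $U\neq E$ has dimension $n-1>m$ and contributes zero.
\end{proof}

The next lemma is a form of MacWilliams duality.

\begin{lemma}\label{L-Codim}
Let $\cM,\,\cM'$ be \qPM{}s on~$E$ whose support distributions $w,\,w'$ vanish on all subspaces of dimension greater than~$m$.
If $\nu(V)=\nu'(V)$ for all~$V$ of codimension at most~$m$, then $\cM=\cM'$.
\end{lemma}

\begin{proof}
For $A\in E^m$ with $\colsp(A)=U$, let $f(A)$ be $w(U)-w'(U)$ divided by the number of matrices with column space~$U$.
Then $\sum_{A\in V^m}f(A)=q^{\nu(V)}-q^{\nu'(V)}$ for all~$V$.
Fix a non-trivial additive character~$\chi$ of~$\F$, and set $\hat f(b)=\sum_Af(A)\chi(\inner{b}{A})$ for $b\in(E^*)^m$.
Since $f$ is $\GL_m(\F)$-invariant, so is~$\hat f$.
Thus $\hat f(b)$ depends only on $\colsp(b)$.
For $\Psi\leq E^*$ with $\dim\Psi\leq m$, the hypothesis yields
\[
    \sum_{b\in\Psi^m}\hat f(b)=|\Psi^m|\sum_{A\in(\Psi^\perp)^m}f(A)=0.
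\]
By induction on $\dim\colsp(b)$ we obtain $\hat f=0$. Hence $f=0$ and $\nu=\nu'$.
\end{proof}

\section{Lifting Realizations from a Contraction}\label{S-Lift}

In this section we prove the upper bound in~\eqref{e-Main}.
We look for a $1$-space~$X$ that is independent of the column spaces of almost all pairs of codewords.
Almost every codeword of a realization of $\cM/X$ can then be lifted to~$E^m$, and the lifts are almost closed under subtraction.
Throughout the section,
\[
    \varepsilon=q^{-m^2-5}.
\]

\begin{defi}\label{D-Skew}
A subspace $U\leq E$ is \emph{skew} to the $1$-space~$X$ if $X\not\leq U$ and $\nu(U+X)=\nu(U)+\nu(X)$.
\end{defi}

For $U'\leq U$ and $X\not\leq U$, supermodularity~\eqref{e-N2} gives
\begin{equation}\label{e-Skew}
   \nu(X)\leq\nu(U'+X)-\nu(U')\leq\nu(U+X)-\nu(U).
\end{equation}
Therefore, if $U$ is skew to~$X$, then so are all of its subspaces.
In this case the projection $E\to E/X$ identifies $\cM|_U$ with the restriction of $\cM/X$ to $(U+X)/X$.

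\begin{lemma}\label{L-SkewPoints}
Suppose that $n>25m^3/e$ and that all proper restrictions of~$\cM$ are $(m,e)$-representable.
Then there is a subspace $Z\leq E$ with the following property.
For every $U\leq E$ with $\dim U\leq2m$, at least $(1-\varepsilon)|Z|$ vectors $x\in Z$ are nonzero and such that~$U$ is skew to~$\subspace{x}$.
\end{lemma}

\begin{proof}
Set $T=4m^2+m+6$. Since $T\leq11m^2$, we have $n>2m+1+(m/e+1)T$.

1) For a nonzero subspace~$Z$ let $c(Z)=\min\{\nu(\subspace{x})\mid x\in Z\setminus0\}$.
This is a multiple of~$e$ between $0$ and~$m$.
Start with any subspace~$Z$ of codimension $2m+1$.
As long as~$Z$ has a subspace~$Z'$ of codimension at most~$T$ with $c(Z')>c(Z)$, replace~$Z$ by~$Z'$.
There are at most $m/e$ replacements, so $\dim Z>T$ at every stage.
Let $Z$ be the final subspace and $c=c(Z)$.
For the rest of the proof, codimensions are taken in~$Z$.

2) Fix~$U$ with $\dim U\leq2m$. Then $Z+U\neq E$, so $\cM|_{Z+U}$ has a realization~$N$.
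For $y\in\F^m$ define the subspaces
\[
    Z_y=\{x\in Z\mid xy\in N\}\ \leq\ Z_y'=\{x\in Z\mid xy\in N+U^m\},
\]
and for $L\leq\F^m$ let $Z_L=\bigcap_{y\in L}Z_y$.
For $x\in Z\setminus0$ the space $\{y\mid xy\in N\}$ has dimension $\nu(\subspace{x})\geq c$.
Hence the spaces $Z_L$ with $\dim L=c$ cover~$Z$.
There are at most $q^{m^2}$ of them, so we can fix a $c$-space~$L$ such that~$Z_L$ has codimension at most~$m^2$.

Let $y\notin L$.
Every nonzero $x\in Z_L\cap Z_y$ satisfies $\nu(\subspace{x})>c$.
By the choice of~$Z$, the space $Z_L\cap Z_y$ has codimension greater than~$T$, and so $Z_y$ has codimension greater than $T-m^2$.
The map $x\mapsto xy+N$ embeds $Z_y'/Z_y$ into $(N+U^m)/N$, which has dimension at most~$2m^2$.
Thus $Z_y'$ has codimension greater than $T-3m^2$.

3) Suppose that $x\in Z$ lies neither in~$U$ nor in any $Z_y'$ with $y\notin L$. Then
\[
    \nu(U+\subspace{x})-\nu(U)=\dim\{y\in\F^m\mid xy\in N+U^m\}\leq\dim L=c\leq\nu(\subspace{x}),
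\]
and $U$ is skew to $\subspace{x}$ by~\eqref{e-Skew}.
The vectors we have excluded make up a proportion of at most $q^{2m-T}+q^{m+3m^2-T}\leq\varepsilon$ of~$Z$.
\end{proof}

The following lemma is a well-known consequence of an argument of Fournier~\cite{Fou77}.
We give the proof in order to have explicit constants and $K$-invariance.

\begin{lemma}\label{L-Fournier}
Let $S\subseteq E^m$ be non-empty and invariant under $K\setminus0$.
Suppose that $A-B\in S$ for at least $(1-\varepsilon)|S|^2$ pairs $(A,B)\in S^2$.
Then there is a $K$-invariant subspace $N\leq E^m$ with $|S\setminus N|\leq2\varepsilon|S|$ and $|N\setminus S|\leq2\varepsilon|S|$.
\end{lemma}

\begin{proof}
Let $\delta(A)=|S\setminus(S+A)|/|S|$.
This function is invariant under $K\setminus0$ and satisfies $\delta(A+B)\leq\delta(A)+\delta(B)$.
We have $\sum_{A\in E^m}(1-\delta(A))=|S|$, and by hypothesis $\sum_{A\in S}(1-\delta(A))\geq(1-\varepsilon)|S|$.
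Hence
\begin{equation}\label{e-delta}
    \sum_{A\in S}\delta(A)\leq\varepsilon|S|\quad\text{ and }\quad\sum_{A\notin S}(1-\delta(A))\leq\varepsilon|S|.
\end{equation}
So at most $20\varepsilon|S|$ matrices have $\delta$-value in $[0.1,0.9]$, while at least $(1-10\varepsilon)|S|$ have $\delta$-value less than~$0.1$.
As $\varepsilon\leq1/64$, the second number is the larger one.
If $\delta(A)\in[0.2,0.8]$, then $\delta(A+B)\in[0.1,0.9]$ for every~$B$ with $\delta(B)<0.1$, which is a contradiction.
Therefore $\delta$ takes no value in $[0.2,0.8]$.
It follows that $N=\{A\mid\delta(A)<0.2\}$ is closed under addition, and so it is a $K$-invariant subspace.
The two estimates follow from~\eqref{e-delta}.
\end{proof}

We can now prove the lifting theorem. Note that~$\cM$ itself is not assumed to be representable.

\begin{theo}\label{T-Lift}
Let $\cM$ be a \qPM{} of dimension $n>25m^3/e$ all of whose proper minors are $(m,e)$-representable.
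Then there is a $1$-space~$X$ such that $N\mapsto N/X$ is a bijection from the $K$-realizations of~$\cM$ onto the $K$-realizations of $\cM/X$.
\end{theo}

\begin{proof}
1) \emph{Choice of~$X$.}
Let $k=\nu(E)$.
By Lemma~\ref{L-Positive}, $q^{-k}w$ is a probability distribution on the subspaces of dimension at most~$m$.
Draw $U_1,U_2$ independently from it, and draw~$x$ uniformly from the space~$Z$ of Lemma~\ref{L-SkewPoints}.
With probability at least $1-\varepsilon$, the vector~$x$ is nonzero and $U_1+U_2$ is skew to $\subspace{x}$.
Hence there is a $1$-space~$X$ with
\begin{equation}\label{e-Pairs}
    \sum_{U_1+U_2\text{ skew}}w(U_1)w(U_2)\geq(1-\varepsilon)q^{2k},
\end{equation}
where from now on ``skew'' means skew to~$X$.
Since subspaces of skew spaces are skew, we also have
\begin{equation}\label{e-Single}
    \sum_{U\text{ not skew}}w(U)\leq\varepsilon q^k.
\end{equation}

2) \emph{The set of lifts.}
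Let $\bar N$ be a $K$-realization of $\cM/X$. Write $\bar A$ for the image of $A\in E^m$ in $(E/X)^m$, and put
\[
    S=\{A\in E^m\mid\colsp(A)\text{ is skew and }\bar A\in\bar N\}.
\]
This set is invariant under $K\setminus0$.
Let $U$ be skew.
The map $A\mapsto\bar A$ is a bijection between the matrices with column space~$U$ and those with column space $(U+X)/X$, and it comes from an identification of $\cM|_U$ with a restriction of $\cM/X$.
By~\eqref{e-Count}, the set~$S$ therefore contains exactly $w(U)$ matrices with column space~$U$.
Now~\eqref{e-Single} gives
\begin{equation}\label{e-SV}
    q^{\nu(V)}-\varepsilon q^k\leq|S\cap V^m|\leq q^{\nu(V)}\qquad\text{for all }V\leq E.
\end{equation}
In particular $(1-\varepsilon)q^k\leq|S|\leq q^k$.

If $A,B\in S$ and $\colsp(A)+\colsp(B)$ is skew, then $A-B$ has a skew column space and its image lies in~$\bar N$. Thus $A-B\in S$.
By~\eqref{e-Pairs} this happens for at least $(1-\varepsilon)q^{2k}\geq(1-\varepsilon)|S|^2$ pairs.
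Let $N$ be the $K$-invariant subspace provided by Lemma~\ref{L-Fournier}.

3) \emph{$N$ realizes~$\cM$.}
By~\eqref{e-SV} and Lemma~\ref{L-Fournier}, for all $V\leq E$,
\[
    \big|\,|N(V)|-q^{\nu(V)}\big|\leq3\varepsilon q^k<\tfrac12q^{k-m^2}.
\]
If $V$ has codimension at most~$m$, then $\nu(V)\geq k-m^2$ by~\eqref{e-N1}.
Any integer power of~$q$ other than $q^{\nu(V)}$ differs from it by at least $\frac12q^{\nu(V)}$.
So $\dim N(V)=\nu(V)$ for all such~$V$.
Lemma~\ref{L-Codim}, applied to~$\cM$ and the \qPM{} realized by~$N$, shows that~$N$ realizes~$\cM$.

4) \emph{$N$ is the unique lift of~$\bar N$.}
We have $|N|=q^k$ and $|S\cap N|\geq(1-3\varepsilon)q^k>\frac12|N|$.
Hence $S\cap N$ is contained in no proper subspace of~$N$.
It follows that $N/X\leq\bar N$, and equality holds because both spaces realize $\cM/X$.
Finally, let $N'$ be any realization of~$\cM$ with $N'/X=\bar N$.
For each skew~$U$, the $w(U)$ matrices in~$N'$ with column space~$U$ lie in~$S$, so they are all the matrices in~$S$ with this column space.
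Thus $S\subseteq N'$. This forces $N\leq N'$, and therefore $N=N'$.
\end{proof}

\begin{theo}\label{T-Upper}
A \qPM{} is $(m,e)$-representable if and only if all of its minors of dimension at most $25m^3/e$ are.
In particular, for given $q,m,e$ there are, up to equivalence, only finitely many excluded minors with integer-valued nullity function.
\end{theo}

\begin{proof}
Suppose that an excluded minor~$\cM$ has dimension greater than $25m^3/e$, and choose~$X$ as in Theorem~\ref{T-Lift}.
The proper minor $\cM/X$ has a $K$-realization. It lifts to one of~$\cM$, a contradiction.
The last statement follows because an integer-valued nullity function takes its values in $\{0,\ldots,mn\}$.
\end{proof}

Repeated application of Theorem~\ref{T-Lift} shows that all the freedom in representing a \qPM{} is located in one small minor.

\begin{cor}\label{C-Kernel}
Let $\cM$ be $(m,e)$-representable.
Then there is a subspace $X\leq E$ with $\dim E/X\leq25m^3/e$ such that every $K$-realization of $\cM/X$ is the image of exactly one $K$-realization of~$\cM$.
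\end{cor}

At the end of \cite[Sec.~4]{GLJ22} it is asked whether an $\F^{n\times m}$-representable $q$-matroid must be $\F_{q^m}$-representable; see also~\cite{AlDe26}.
For each pair $(q,m)$, Theorem~\ref{T-Upper} with $e=m$ reduces this question to the $q$-matroids of dimension at most~$25m^2$.

\section{Codes with the Same $q$-Polymatroid}\label{S-Same}

We now compare different realizations of one \qPM.
By Remark~\ref{R-Codes} and~\eqref{e-Dual}, two codes $\cC,\cC'\leq\F^{n\times m}$ satisfy $\cM_\cc(\cC)=\cM_\cc(\cC')$ if and only if $\dim\cC(V)=\dim\cC'(V)$ for all~$V$.
So the results of this section apply verbatim to codes with the same column \qPM.
We write $g=|\GL_m(\F)|$, so that $g<q^{m^2}$.

\begin{lemma}\label{L-Cover}
Let $N,N'\leq E^m$, and suppose that for every $A\in N$ some matrix in~$N'$ has the same column space as~$A$.
Then there is $Y\in\GL_m(\F)$ such that $N\cap N'Y$ has codimension less than~$m^2$ in~$N$.
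\end{lemma}

\begin{proof}
The $g$ subspaces $N\cap N'Y$ cover~$N$, so one of them has at least $|N|/g$ elements.
\end{proof}

\begin{theo}\label{T-Kahn}
Let $\cM$ be a \qPM{} of any dimension.
\begin{enumerate}
\item[(a)] If $N,N'$ are realizations of~$\cM$, then $\dim(N\cap N'Y)>\dim N-m^2$ for some $Y\in\GL_m(\F)$.
\item[(b)] The number of $K$-realizations of~$\cM$ is at most $q^{4m^4/e}$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) This follows from~\eqref{e-Count} and Lemma~\ref{L-Cover}.

(b) Fix a realization~$N_0$, and let $\Omega=\bigcup_YN_0Y$ and $\Omega^*=\bigcup_YN_0^\perp Y$, where $Y$ runs through $\GL_m(\F)$.
By~\eqref{e-Count} and~\eqref{e-Dual}, every realization~$N$ satisfies $N\subseteq\Omega$ and $N^\perp\subseteq\Omega^*$.
Let $s=m^2/e+2$. For $b=(b^1,\ldots,b^s)\in(\Omega^*)^s$ put
\[
    \Omega_b=\{A\in\Omega\mid\inner{b^i}{A\lambda}=0\text{ for all }i\in[s],\ \lambda\in K\}.
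\]
We say that $b$ \emph{isolates} the $K$-realization~$N$ if $N\subseteq\Omega_b$ and $|\Omega_b|<\frac32|N|$.
The union of two distinct subspaces of cardinality $|N_0|$ has at least $\frac32|N_0|$ elements.
So each~$b$ isolates at most one $K$-realization.

Now fix a $K$-realization~$N$ and choose~$b$ uniformly in $(N^\perp)^s$. Then $N\subseteq\Omega_b$.
If $A\in\Omega\setminus N$, then the $e$-space $AK$ meets~$N$ trivially, and so $A\in\Omega_b$ with probability $q^{-es}$.
The expected size of $\Omega_b\setminus N$ is therefore at most $g|N|q^{-es}\leq\frac14|N|$.
By Markov's inequality, at least $\frac12|N^\perp|^s$ tuples isolate~$N$.
Since $|\Omega^*|\leq g|N^\perp|$, the number of $K$-realizations is at most $2g^s\leq q^{m^4/e+2m^2+1}\leq q^{4m^4/e}$.
\end{proof}

For $e=1$, both parts are optimal up to the constants.

\begin{exa}\label{E-Sharp}
Let $m=4h$ and $n=2h$.
Let $\cD\leq\F^{2h\times2h}$ be a Gabidulin code of dimension $2h^2$ and rank distance $h+1$, and let~$\cD'$ be a complement of~$\cD$.
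For each linear map $\lambda:\cD\to\cD'$, the code
\[
    \cC_\lambda=\{(A\mid\lambda(A)+B)\ :\ A,B\in\cD\}\leq\F^{2h\times4h}
\]
has dimension $4h^2$ and rank distance at least $h+1$. It is thus an MRD code, and $\cM_\cc(\cC_\lambda)$ is the uniform $q$-matroid $\cU_h(\F^{2h})$ by \cite[Cor.~6.6]{GJLR19}.
This gives $q^{4h^4}=q^{m^4/64}$ distinct codes with the same \qPM.
A code of dimension $4h^2$ that meets some $\cC_0Y$ in codimension at most~$j$ is specified by~$Y$, by~$j$ linear forms on $\cC_0Y$, and by~$j$ further matrices.
So there are at most $q^{16h^2+12h^2j}$ such codes.
Hence for some~$\lambda$, all intersections $\cC_\lambda\cap\cC_0Y$ have codimension at least $(h^2-4)/3$ in~$\cC_\lambda$.
\end{exa}

If there are enough rows, the realization is usually unique up to $\GL_m(\F)$.
The following criterion does not require the second space to be $K$-invariant.

\begin{prop}\label{P-Unique}
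Let $N=A_0K+\cdots+A_tK\leq E^m$ with $t\geq1$, and let $U_i=\colsp(A_i)$. Suppose that
\begin{equation}\label{e-Free}
    \dim(U_0+U_i)=2m\quad\text{ and }\quad N(U_0+U_i)=A_0K+A_iK\qquad\text{for all }i\in[t].
\end{equation}
Let $N'\leq E^m$ be a subspace with $\dim N'=\dim N$ and $\dim N'(V)=\dim N(V)$ for all~$V$ of dimension at most~$2m$.
Then $N'=NY$ for some $Y\in\GL_m(\F)$.
\end{prop}

\begin{proof}
For a matrix $A\in E^m$ of rank~$m$, let $\cY(A)=\{Y\in\F^{m\times m}\mid AY\in N'\}$.
This space is isomorphic to $N'(\colsp(A))$.
Fix $i\in[t]$.
Every matrix with columns in $U_0+U_i$ is uniquely of the form $A_0Y+A_iY'$.
So~\eqref{e-Free} gives $N(U_0)=A_0K$ and $N(U_i)=A_iK$.
Hence $\cY(A_0)$ and $\cY(A_i)$ have dimension~$e$, and comparing dimensions shows that
\[
    N'(U_0+U_i)=A_0\cY(A_0)\oplus A_i\cY(A_i).
\]
For $\lambda\in K$, the matrix $A=A_0+A_i\lambda\in N$ has rank~$m$, and the last identity yields
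\[
    \cY(A)=\{Y\in\cY(A_0)\mid\lambda Y\in\cY(A_i)\}.
\]
But $\dim\cY(A)=\dim N(\colsp(A))\geq e$.
Therefore $\lambda\cY(A_0)\subseteq\cY(A_i)$.
As this holds for all $i$ and~$\lambda$, and $\lambda=1$ gives $\cY(A_i)=\cY(A_0)$, we conclude that $NY\leq N'$ for all $Y\in\cY(A_0)$.
By~\eqref{e-Count}, applied to $N(U_0)$ and $N'(U_0)$, some matrix in~$N'$ has column space~$U_0$.
So $\cY(A_0)$ contains an invertible matrix~$Y$, and $NY=N'$ by dimension.
\end{proof}

\begin{cor}\label{C-Random}
Let $n\geq5m$ and $2\leq\kappa\leq nm/e-2$.
Choose~$\cC$ uniformly among the $K$-invariant codes in $\F^{n\times m}$ of dimension~$\kappa$ over~$K$.
Then, with probability at least $1-n^2q^{-n/10}$, every $\F$-linear code $\cC'\leq\F^{n\times m}$ with $\cM_\cc(\cC')=\cM_\cc(\cC)$ equals $\cC Y$ for some $Y\in\GL_m(\F)$.
\end{cor}

\begin{proof}
By~\eqref{e-Dual} we may pass to the dual code, and so we assume $e\kappa\leq nm/2$.
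Choose a random ordered $K$-basis $A_0,\ldots,A_{\kappa-1}$ of~$\cC$, and fix $i\geq1$.
The matrix $(A_0\mid A_i)$ has rank less than~$2m$ with probability at most $q^{2m-n}$.
Given $A_0$ and~$A_i$, each matrix outside $A_0K+A_iK$ lies in~$\cC$ with probability at most $q^{e\kappa-nm}\leq q^{-nm/2}$, and $(U_0+U_i)^m$ has at most $q^{2m^2}$ elements.
So~\eqref{e-Free} fails for this~$i$ with probability at most
\[
   q^{2m-n}+q^{m(2m-n/2)}\leq2q^{-n/10}.
\]
Since $2\kappa\leq n^2$, the claim follows from Proposition~\ref{P-Unique}.
\end{proof}

For $e=m$ this says that, for almost all $\F_{q^m}$-linear codes with $n\geq5m$, every code in $\F^{n\times m}$ with the same $q$-matroid is itself $\F_{q^m}$-linear.

\section{Large Excluded Minors}\label{S-Lower}

The simplest excluded minor is the uniform $q$-matroid $\cU_1(\F^{m+1})$.
Its proper minors are $\F_{q^m}$-representable.
A code representing it would be nonzero with all nonzero codewords of rank $m+1$, which is impossible.
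In this section we show that for $e=1$ there are much larger excluded minors.
The idea is to hide a bilinear form on a space of dimension about $m^2/18$ inside a code, in such a way that the \qPM{} only records at which of certain pairs the form vanishes.
We then prescribe a vanishing pattern that no bilinear form has.

We fix $m\geq63$ and set
\[
    h=\lfloor m/3\rfloor,\qquad \ell=m-h\geq2h,\qquad d=\lfloor h^2/2\rfloor.
\]
From $h\geq21$ and $m\leq3h+2$ one checks that
\begin{equation}\label{e-Numbers}
    hd\geq m^3/60\quad\text{ and }\quad(h-1)d\geq m^2+m+3.
\end{equation}
Let $e_1,\ldots,e_d$ be the standard basis of~$\F^d$, with indices read modulo~$d$.
Let $(p_j,u_j)$, $j\in[2d]$, be a list of the pairs
\[
    (e_i,\ e_i+e_{i+1})\quad\text{ and }\quad(e_{i-1}+e_i,\ e_i),\qquad i\in[d].
\]
No two of the $p_j$ are proportional, and no two of the $u_j$ are proportional.

\begin{lemma}\label{L-Beta}
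\begin{enumerate}
\item[(a)] The tensors $p_j\otimes u_j$ are linearly dependent, and any $2d-1$ of them are linearly independent.
\item[(b)] There is a bilinear map $\beta:\F^d\times\F^d\to\F^{h\times\ell}$ with the following properties.
   For nonzero $p,u$ we have $\beta(p,u)=0$ if and only if $p\in\subspace{p_j}$ and $u\in\subspace{u_j}$ for some~$j$.
   The last~$h$ columns of $\beta(p,u)$ form the matrix $\gamma(p,u)I_h$, where~$\gamma$ is a non-degenerate bilinear form.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard tensors as $d\times d$-matrices. Let~$\Lambda$ be the span of the $p_j\otimes u_j$. The matrix
\[
    \sum_i\sigma_i\,e_i\otimes(e_i+e_{i+1})-\sum_i\tau_i\,(e_{i-1}+e_i)\otimes e_i\ \in\Lambda
\]
has the entry $\sigma_i-\tau_i$ at $(i,i)$, the entry $\sigma_i-\tau_{i+1}$ at $(i,i+1)$, and zeros elsewhere.
So its nonzero entries correspond to the changes of value in the cyclic sequence $\tau_1,\sigma_1,\tau_2,\sigma_2,\ldots,\tau_d,\sigma_d$.
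In particular, the matrix is zero if and only if the sequence is constant. This proves~(a).

No $2\times2$-submatrix consists entirely of positions $(i,i)$ and $(i,i+1)$.
Hence a matrix of rank one in~$\Lambda$ is supported on a single row or column.
Then all terms of the sequence but one are equal, and the matrix is a multiple of some $p_j\otimes u_j$.

There are fewer than $q^{2d}\leq q^{h^2}$ matrices of rank one.
A random linear map $\F^{d\times d}/\Lambda\to\F^{h\times h}$ annihilates a given nonzero vector with probability $q^{-h^2}$.
So some such map annihilates no matrix of rank one outside~$\Lambda$, and we use it for the first~$h$ columns of~$\beta$.
Let $\gamma(e_i,e_j)=1$ if $j=i+2$, and $\gamma(e_i,e_j)=0$ otherwise. This form is non-degenerate and vanishes on~$\Lambda$.
We use $\gamma I_h$ for the last~$h$ columns and fill the remaining columns with zeros.
\end{proof}

We need a description of subspaces of $E^m=E^\ell\oplus E^h$ in block form.
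For subspaces $P\leq E^\ell$ and $Q\leq(E^*)^h$ and a bilinear form $\lambda:P\times Q\to\F$, define
\[
    N(P,Q,\lambda)=\{(A\mid B)\in P\oplus E^h\ :\ \inner{b}{B}=\lambda(A,b)\text{ for all }b\in Q\}.
\]
Every subspace $N\leq E^m$ is of this form: take for~$P$ the projection of~$N$ onto~$E^\ell$, and for~$Q$ the annihilator of $\{B\in E^h:(0\mid B)\in N\}$.
For $V\leq E$, the image of the natural map $V^h\to Q^*$ is the annihilator of $Q(V^\perp)$.
So $A\in P(V)$ extends to a matrix in $N(V)$ if and only if $\lambda(A,\cdot)$ vanishes on $Q(V^\perp)$.
Therefore $N=N(P,Q,\lambda)$ satisfies
\begin{equation}\label{e-Block}
    \dim N(V)=h\dim V-\dim Q+\dim P(V)+\dim Q(V^\perp)-\rk\big(\lambda|_{P(V)\times Q(V^\perp)}\big).
\end{equation}

Now let $E=(\F^d)^\ell$, so that $n=d\ell$.
For $p\in\F^d$ let $A_p\in E^\ell$ be the matrix whose $t$-th column is the vector~$p$, placed in the $t$-th summand of~$E$.
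For $u\in\F^d$ define $b_u\in(E^*)^h$ by requiring that its $i$-th column takes the value $\beta(p,u)_{it}$ on the $t$-th column of~$A_p$, for all $p$ and~$t$.
Put
\[
    P=\{A_p\mid p\in\F^d\}\quad\text{ and }\quad Q=\{b_u\mid u\in\F^d\}.
\]
The $d\ell$ columns of $A_{e_1},\ldots,A_{e_d}$ form a basis of~$E$.
The $dh$ columns of $b_{e_1},\ldots,b_{e_d}$ are linearly independent because of the block $\gamma I_h$.
Hence $P$ and~$Q$ have dimension~$d$, and we identify both with~$\F^d$.
It also follows that they satisfy~\eqref{e-Free} for $K=\F$, with $\ell$ and~$h$, respectively, in place of~$m$.

For $j\in[2d]$ consider the interval
\[
    \cI_j=\{V\leq E\mid\colsp(A_{p_j})\leq V\leq\colsp(b_{u_j})^\perp\}.
\]
It is non-empty because $\beta(p_j,u_j)=0$.
If $A_p\in P(V)$ and $b_u\in Q(V^\perp)$, then $\beta(p,u)=0$.
By Lemma~\ref{L-Beta}(b), the spaces $P(V)$ and $Q(V^\perp)$ are therefore both nonzero only if they equal $\subspace{A_{p_j}}$ and $\subspace{b_{u_j}}$ for some~$j$, and this happens exactly for $V\in\cI_j$.
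In particular, the intervals are pairwise disjoint.
Let $N_\lambda=N(P,Q,\lambda)$ and $\nu_\lambda(V)=\dim N_\lambda(V)$, and let $\mathbf 1_j$ be the indicator function of~$\cI_j$.
Then~\eqref{e-Block} becomes
\begin{equation}\label{e-Pattern}
    \nu_\lambda=\nu_0-\sum_{j:\ \lambda(p_j,u_j)\neq0}\mathbf 1_j.
\end{equation}

\begin{theo}\label{T-Lower}
The function $\nu=\nu_0-\mathbf 1_1$ is the nullity function of a \qPM{}~$\cM$ on~$E$.
All minors of~$\cM$ of dimension less than~$hd$ are $(m,1)$-representable, but~$\cM$ is not.
Consequently, for $m\geq63$ and every~$q$ there is an excluded minor for $(m,1)$-representability of dimension at least $m^3/60$.
\end{theo}

\begin{proof}
1) \emph{Small minors.}
Let $X\leq Z\leq E$.
Suppose the interval $[X,Z]$ meets every~$\cI_j$.
Then~$Z$ contains all columns of all $A_{p_j}$, so $Z=E$.
Moreover, $X$ is annihilated by all columns of all~$b_{u_j}$, so $X$ has codimension at least~$hd$.
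Thus, if $\dim Z/X<hd$, then $[X,Z]$ misses some~$\cI_t$.
By Lemma~\ref{L-Beta}(a) there is a bilinear form~$\lambda$ such that, for $j\neq t$, we have $\lambda(p_j,u_j)\neq0$ exactly when $j=1$.
By~\eqref{e-Pattern}, $\nu=\nu_\lambda$ on $[X,Z]$.

We have $\nu(0)=0$, and it suffices to verify \eqref{e-N1} and~\eqref{e-N2} on intervals of length at most two.
(For~\eqref{e-N2}, choose a basis adapted to $V$ and~$W$ and use the same fact for set functions.)
So~$\nu$ is the nullity function of a \qPM{}~$\cM$.
Each minor of~$\cM$ of dimension less than~$hd$ is a minor of the \qPM{} realized by some~$N_\lambda$, and is therefore representable.

2) \emph{The block form of a realization.}
Assume that~$N'$ is a realization of~$\cM$.
Consider the subspace $N_1=\{(0\mid B):B\in Q^\perp\}$ of~$N_0$.
The column space~$U$ of a matrix in~$N_1$ has dimension at most~$h$, while the members of~$\cI_1$ have dimension at least $\ell>h$.
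So $\nu=\nu_0$ on $\cV(U)$, and by~\eqref{e-Count} some matrix in~$N'$ has column space~$U$.
By Lemma~\ref{L-Cover} we may replace~$N'$ by some $N'Y$ and assume that $N_1\cap N'$ has codimension less than~$m^2$ in~$N_1$.
Write $N'=N(P',Q',\lambda')$. Then $d':=\dim Q'\leq d+m^2$.
Since $\dim N'=\nu(E)=hn$, Identity~\eqref{e-Block} for $V=E$ shows that $\dim P'=d'$ as well.

3) \emph{Identifying $P'$ and~$Q'$.}
Let $s=d+m^2+3$. By~\eqref{e-Numbers} we have $n\geq2hd\geq2m+2s$.
Let $U\leq E$ have dimension at most~$2m$, and let~$V$ be spanned by~$U$ and~$s$ independent uniformly random vectors.
A nonzero $b\in Q\cup Q'$ has all its columns in~$V^\perp$ with probability at most $q^{-s}$.
A matrix $A\in P\cup P'$ with a column outside~$U$ has all its columns in~$V$ with probability at most $q^{s-(n-2m)}\leq q^{-s}$.
There are at most $4q^{d+m^2}<q^s$ such matrices $b$ and~$A$ in total.
Hence we can choose~$V$ such that
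\[
    Q(V^\perp)=Q'(V^\perp)=0,\qquad P(V)=P(U),\qquad P'(V)=P'(U).
\]
Then $V\notin\cI_1$, so $\dim N'(V)=\nu_0(V)$, and~\eqref{e-Block} gives
\[
    \dim P'(U)-d'=\dim P(U)-d.
\]
The case $U=0$ shows that $d'=d$.
By Proposition~\ref{P-Unique} we conclude that $P'=PY_1$ for some $Y_1\in\GL_\ell(\F)$.

The same argument applies in~$E^*$.
Given $\Psi\leq E^*$ of dimension at most~$2m$, let~$V^\perp$ be spanned by~$\Psi$ and~$s$ random linear forms.
For a suitable choice we have $P(V)=P'(V)=0$, $Q(V^\perp)=Q(\Psi)$ and $Q'(V^\perp)=Q'(\Psi)$.
Again $V\notin\cI_1$, and~\eqref{e-Block} gives $\dim Q'(\Psi)=\dim Q(\Psi)$.
So $Q'=QY_2$ for some $Y_2\in\GL_h(\F)$.

4) \emph{The contradiction.}
Multiplying~$N'$ from the right by the block diagonal matrix with blocks $Y_1^{-1}$ and $Y_2\T$, we obtain a realization of~$\cM$ of the form~$N_\lambda$.
By~\eqref{e-Pattern}, $\lambda(p_1,u_1)\neq0$ and $\lambda(p_j,u_j)=0$ for all $j\neq1$.
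This is impossible, because $p_1\otimes u_1$ is a linear combination of the other tensors by Lemma~\ref{L-Beta}(a).

Finally, a non-representable minor of~$\cM$ of least dimension is an excluded minor.
Its dimension is at least $hd\geq m^3/60$ by~1) and~\eqref{e-Numbers}.
\end{proof}

Theorems~\ref{T-Upper} and~\ref{T-Lower} together establish~\eqref{e-Main}.

\section*{Further Questions}
\begin{enumerate}
\item[(1)] The construction in Section~\ref{S-Lower} splits the columns into two blocks and has no evident analogue for $\F_{q^m}$-linear codes.
   For these, the largest excluded minor has dimension between $m+1$ and $25m^2$. Is the true order linear in~$m$?
\item[(2)] We made no attempt to optimize the constants in~\eqref{e-Main}. Does $D(q,m)/m^3$ converge as $m\to\infty$, and if so, does the limit depend on~$q$?
\item[(3)] Criterion~\eqref{e-Free} requires $n\geq2m$. Are almost all square codes of a fixed rate determined by their column \qPM{}?
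\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AlDe26}
G.~N. Alfarano and S.~Degen.
Representability of $q$-matroids via rank-metric codes.
Preprint, arXiv:2605.15780, 2026.

\bibitem{BLR93}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{CeJu21}
M.~Ceria and R.~Jurrius.
The direct sum of $q$-matroids.
\emph{J. Algebraic Combin.}, 59, 2024.

\bibitem{DeKu24}
S.~Degen and L.~K\"uhne.
Most $q$-matroids are not representable.
Preprint, arXiv:2408.06795, 2024.

\bibitem{Din26}
J.~V. Dinesen.
Entropic $q$-polymatroids and representability by rank-metric codes.
Preprint, arXiv:2612.29205, 2026.

\bibitem{Fou77}
J.~J.~F. Fournier.
Sharpness in Young's inequality for convolution.
\emph{Pacific J. Math.}, 72:383--397, 1977.

\bibitem{GGW14}
J.~Geelen, B.~Gerards, and G.~Whittle.
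Solving Rota's conjecture.
\emph{Notices Amer. Math. Soc.}, 61:736--743, 2014.

\bibitem{GLJ22}
H.~Gluesing-Luerssen and B.~Jany.
$q$-Polymatroids and their relation to rank-metric codes.
\emph{J. Algebraic Combin.}, 56, 2022. arXiv:2104.06570.

\bibitem{GJLR19}
E.~Gorla, R.~Jurrius, H.~H. L\'opez, and A.~Ravagnani.
Rank-metric codes and $q$-polymatroids.
\emph{J. Algebraic Combin.}, 52:1--19, 2020.

\bibitem{JuPe18}
R.~Jurrius and R.~Pellikaan.
Defining the $q$-analogue of a matroid.
\emph{Electron. J. Combin.}, 25:P3.2, 2018.

\bibitem{OSW16}
J.~Oxley, C.~Semple, and G.~Whittle.
A wheels-and-whirls theorem for 3-connected 2-polymatroids.
\emph{SIAM J. Discrete Math.}, 30:493--524, 2016.

\bibitem{OVW96}
J.~Oxley, D.~Vertigan, and G.~Whittle.
On inequivalent representations of matroids over finite fields.
\emph{J. Combin. Theory Ser. B}, 67:325--343, 1996.

\bibitem{Sey81}
P.~D. Seymour.
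Recognizing graphic matroids.
\emph{Combinatorica}, 1:75--78, 1981.

\bibitem{Shi19}
K.~Shiromoto.
Codes with the rank metric and matroids.
\emph{Des. Codes Cryptogr.}, 87:1765--1776, 2019.

\bibitem{Whi99}
G.~Whittle.
Stabilizers of classes of representable matroids.
\emph{J. Combin. Theory Ser. B}, 77:39--72, 1999.

\end{thebibliography}

\end{document}
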